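\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Ideal}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Quotient Rings of $k\Fr$ in which a Binomial $1+w$ is Invertible: Crossed Product Structure and Embedding in a Skew Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\Fr$ be the group algebra of a free group over an arbitrary field, and let $\Ideal$ be the ideal generated by $v(1+w)-1$. Atkarskaya, Kanel-Belov, Plotkin and Rips found a linear basis of $k\Fr/\Ideal$ for $k=\Z_2$ and a special long word $v$. We replace their assumptions by a weaker condition in which lengths play no role, and prove that $k\Fr/\Ideal$ is a crossed product of a free product of copies of $k[w^{\pm1},(1+w)^{-1}]$ with a two-relator group. This gives a monomial basis, determines all the units, and leads to an embedding of $k\Fr/\Ideal$ in a skew field. For every $w\neq1$ in every non-abelian free group we find a word $v$ for which such a basis and such an embedding exist.
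\end{abstract}

\section{Introduction}
This paper determines the multiplicative structure of rings obtained from a free group algebra by making a binomial equal to a monomial.

Such rings were introduced by Atkarskaya, Kanel-Belov, Plotkin and Rips \cite{AKPR1} as a step towards a skew field whose non-zero elements are all monomials. Their free group $\Fr$ has rank at least $4$, and $w$ is a cyclically reduced word which is not a proper power and whose first and last letters differ from $x^{\pm1},y^{\pm1}$. For
\begin{equation}
\label{v_def}
v=x^{\alpha}yx^{\alpha+1}y\cdots x^{\beta-1}y
\end{equation}
with $|w|\ll\alpha\ll\beta$, they constructed a linear basis of $\Z_2\Fr/\langle1+v+vw\rangle$ and concluded that this ring is non-zero. The method later grew into a small cancellation theory for rings \cite{AKPR2}, which provides bases and solves the ideal membership problem. Atkarskaya \cite{At} found free subalgebras in small cancellation rings and proved their non-amenability, under additional conditions. The general question of when one relation collapses a group algebra is discussed by Bergman \cite{Bergman19}. As far as we know, it has remained undecided whether the ring of \cite{AKPR1} has zero divisors and whether it lies in a skew field.

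We work over an arbitrary field $k$ and put $R=k\Fr/\langle v(1+w)-1\rangle$. Let $X$ be a basis of $\Fr$. In place of small cancellation we assume that the pair $v,w$ is \emph{triangular} (Definition~\ref{triangular}). All the pairs of \cite{AKPR1} are triangular. So are any two cyclically reduced words, however short, which are not proper powers and each of which involves a letter missing from the other. For a triangular pair we prove that
\begin{equation}
\label{structure}
R\cong\Big(\coprod_{q\in Q}k[w^{\pm1},(1+w)^{-1}]\Big)*Q,\qquad Q=\langle X\mid v,w\rangle,
\end{equation}
where $\coprod$ is the free product of $k$-algebras and $*\,Q$ denotes a crossed product. We obtain a basis of $R$ consisting of monomials, we show that \emph{$R$ embeds in a skew field}, and we prove that its group of units is $k^{\times}\times\langle X\mid[v,w]\rangle$ (Theorem~\ref{main}).

The starting point is that the relation is homogeneous for the grading of $k\Fr$ by $Q$. Therefore everything happens in $kN$, where $N$ is the normal closure of $v$ and $w$. There the conjugates of the relation turn out to involve disjoint pairs of free generators. Two points require work:
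\begin{itemize}
\item
The theorems of Cohen and Lyndon \cite{CL} and of Edjvet and Howie \cite{EH} give bases of normal closures consisting of conjugates of relators. We need a basis in which $v$ and $w$ are conjugated by the \emph{same} elements. It is constructed in Section~\ref{ideal_section}. (For a property of this kind in the setting of Dehn fillings, see \cite{Sun}.)
\item
The coefficients in \eqref{structure} do not commute with $Q$, so an embedding of the group algebra $kQ$ in a skew field would not be enough. In Section~\ref{embedding_section} we treat crossed products. We follow the scheme of Lewin and Lewin \cite{LL}, amalgamating skew fields along a hierarchy of the kind used by Magnus and Howie, and we identify the amalgamated subfields by the theorem of Hughes \cite{Hughes}; compare \cite{FS}.
\end{itemize}

The argument applies to any number of words and to arbitrary relations among them (Theorems~\ref{basis_theorem} and~\ref{embedding_theorem}). This allows us to remove all restrictions on the binomial. For every $w\ne1$ in every free group of rank at least $2$ there is a word $v$ such that $R$ has a basis of the same kind and embeds in a skew field, while a prescribed finite-dimensional subspace of $k\Fr$ embeds in $R$ (Theorem~\ref{every_binomial}). We also embed $R$ in a skew field for almost all pairs of cyclically reduced words of a given large length (Theorem~\ref{generic}). We do not decide whether $R$ embeds in a skew field for \emph{every} non-commuting pair $v,w$; see Remark~\ref{limits}.

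\section{Basic definitions}
\label{basic_def}
Let $k$ be a field and $\Fr$ a free group with basis $X$. Elements of $X$ are called letters, and elements of $\Fr$ are called words or monomials. A word \emph{involves} a letter $z$ if $z$ or $z^{-1}$ occurs in its reduced form. A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$.

Fix non-empty cyclically reduced words $r_1,\ldots,r_m$. Let $N$ be their normal closure in $\Fr$, and put $Q=\Fr/N$. The Cayley graph $\Gamma$ has vertex set $Q$ and an edge $(q,z)$ from $q$ to $qz$ for all $q\in Q$, $z\in X$. Reading labels identifies $\pi_1(\Gamma,1)$ with $N$. A \emph{cell} is a pair $c=(q,i)$, where $q\in Q$ and $1\leqslant i\leqslant m$. Its boundary $p_c$ is the closed path with label $r_i$ that starts at $q$. Attaching a disc along every $p_c$, we get the Cayley complex, which is simply connected.

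The following notion is a special case of Howie's reducible presentations \cite{Howie82}.

\begin{definition}
\label{triangular}
Suppose that there are letters $z_1,\ldots,z_m$ such that $r_i$ involves $z_i$ and involves none of $z_{i+1},\ldots,z_m$. Put
\begin{equation*}
X_i=X\setminus\{z_{i+1},\ldots,z_m\},\qquad Q_i=\langle X_i\mid r_1,\ldots,r_i\rangle,\qquad 0\leqslant i\leqslant m,
\end{equation*}
so that $Q_0$ is free and $Q_m=Q$. Write a cyclic shift of $r_i$ as
\begin{equation*}
z_i^{\varepsilon_1}u_1z_i^{\varepsilon_2}u_2\cdots z_i^{\varepsilon_n}u_n,
\end{equation*}
where $\varepsilon_j=\pm1$, the $u_j$ are possibly empty words in $X_{i-1}$, and $j$ is taken modulo $n$. The sequence $r_1,\ldots,r_m$ is \emph{triangular} if, for every $i$,
\begin{enumerate}[label=(T\arabic*)]
\item $u_j\neq1$ in $Q_{i-1}$ whenever $\varepsilon_{j+1}=-\varepsilon_j$;
\item $r_i$ is not a proper power in the free product of $Q_{i-1}$ and $\langle z_i\rangle$.
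\end{enumerate}
A pair of words is \emph{triangular} if it forms a triangular sequence in one of the two orders.
\end{definition}

\begin{remark}
\label{criterion}
Under (T1), the normal form in a free product shows that (T2) fails exactly when the cyclic sequence of pairs $(\varepsilon_j,u_j)\in\{\pm1\}\times Q_{i-1}$ has a period smaller than $n$. Hence both conditions hold if $r_i$ is not a proper power in $\Fr$ and the set $\{1,u_1,\ldots,u_n\}\subseteq\Fr$ maps injectively to $Q_{i-1}$. For $i=1$ the injectivity is automatic.
\end{remark}

We use the following results of Brodski\u{\i} \cite{Brodskii} and Howie \cite{Howie81,Howie82}. Let $P_1,P_2$ be locally indicable groups, and let $r$ be a cyclically reduced element of their free product which has at least two syllables and is not a proper power. Let $P$ be the quotient of the free product by the normal closure of $r$. Then $P_1$ and $P_2$ embed in $P$, the group $P$ is locally indicable, and no non-empty proper cyclic subword of $r$ consisting of whole syllables is trivial in $P$.

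\begin{proposition}
\label{group_facts}
For a triangular sequence, the maps $Q_0\to Q_1\to\cdots\to Q_m=Q$ are injective, and $Q$ is locally indicable. Different occurrences of $z_i^{\pm1}$ in the boundary of a cell $(q,i)$ traverse different edges of $\Gamma$.
\end{proposition}
\begin{proof}
Assume that $Q_{i-1}$ is locally indicable. Take new letters $a,b$ and substitute $z_i=ab$. By (T1), the word $r_i$ becomes, up to a cyclic shift, a cyclically reduced element with $2n$ syllables in the free product of $P_1=Q_{i-1}*\langle b\rangle$ and $P_2=\langle a\rangle$. Its $P_2$-syllables are $a^{\pm1}$. By (T2), it is not a proper power. The resulting group $P$ is the free product $Q_i*\langle b\rangle$. Thus $Q_{i-1}$ embeds in $Q_i$, and $Q_i$ is locally indicable.

The initial vertex of the edge traversed by an occurrence of $z_i$ is read just before the corresponding syllable $a$. For an occurrence of $z_i^{-1}$ it is read just after the corresponding syllable $a^{-1}$. These are $n$ different positions between syllables of the cyclic word. Hence they give different elements of $Q_i$, and therefore of $Q$.
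\end{proof}

\begin{example}
Let $v,w$ be cyclically reduced words which are not proper powers. Suppose that $z_1$ is involved only in $v$ and $z_2$ only in $w$. The words $u_j$ that arise from $w$ lie in the free group $Q_0$, which embeds in $Q_1$. By Remark~\ref{criterion}, the pair is triangular.
\end{example}

\begin{example}
\label{source_example}
Let $v$ be given by \eqref{v_def}, where $\alpha\geqslant0$ and $\beta-\alpha\geqslant24$. Let $w$ be a cyclically reduced word which is not a proper power, involves a letter $z\notin\{x,y\}$, and has length at most $|v|/2$. We claim that $v,w$ is triangular, with $z_1=y$ and $z_2=z$.

Each subword $yx^jy$ occurs at most once in the cyclic word $v$. So $v$ is not a proper power, and a piece of $v$ contains at most one letter $y^{\pm1}$ and has length less than $2\beta$. Since
\begin{equation*}
|v|=\tfrac12(\beta-\alpha)(\alpha+\beta+1)>12\beta,
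\end{equation*}
the word $v$ satisfies $C'(1/6)$. By Greendlinger's lemma \cite[Chapter V]{LS}, non-trivial elements of its normal closure are longer than $|v|/2$. The words $u_j$ and $u_ju_l^{-1}$ that arise from $w$ are shorter than $w$, so Remark~\ref{criterion} applies. This covers all the pairs considered in \cite{AKPR1}.
\end{example}

A \emph{crossed product} $B*Q$ of a ring $B$ with a group $Q$ is a $Q$-graded ring whose component of degree $1$ is $B$ and each of whose components contains a unit. We write $\coprod_tA_t$ for the free product of non-zero $k$-algebras $A_t$. If $\{1\}\sqcup E_t$ is a basis of $A_t$, then the products
\begin{equation}
\label{free_product_basis}
a_1a_2\cdots a_n,\qquad n\geqslant0,\quad a_j\in E_{t_j},\quad t_j\neq t_{j+1},
\end{equation}
form a basis of $\coprod_tA_t$. If all $A_t$ are domains, then their free product is a domain, and its group of units is generated by the units of the $A_t$ (Cohn; see \cite[\S2]{Bergman74}).

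\section{A free basis of the normal closure. The description of the ideal $\Ideal$}
\label{ideal_section}

\subsection{How to order the cells}

\begin{lemma}
\label{order}
Let $U$ be a locally indicable group and $S\subseteq U$ a non-empty finite set. There is a well-ordering $\prec$ of $U$ such that every translate $uS$ contains an element which lies in no $u'S$ with $u'\prec u$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. For $|S|=1$ any well-ordering will do. Let $|S|\geqslant2$. Replacing $S$ by $s^{-1}S$ only reindexes the translates, so we may assume that $1\in S$. Each $uS$ lies in the coset $u\langle S\rangle$. We can order the cosets arbitrarily and treat them separately, so we may also assume that $U=\langle S\rangle$.

Take an epimorphism $\varphi:U\to\Z$ and call $\varphi(u)$ the level of $u$. Let $a<b$ be the least and the greatest level in $S$, and let $S^-$ and $S^+$ be the subsets of $S$ where they are attained. Both are smaller than $S$. Arrange the levels in the order
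\begin{equation}
\label{levels}
0,\,-1,\,1,\,-2,\,2,\,\ldots\,.
\end{equation}
Inside a level $j\geqslant0$ use the well-ordering given by the induction hypothesis for $S^+$, and inside a level $j<0$ use the one for $S^-$.

Let $u$ have level $j\geqslant0$. The set $uS^+$ has an element $g$ outside all $u'S^+$ with $u'\prec u$ of level $j$. Since $g$ has level $j+b$, it lies outside the corresponding sets $u'S$ as well. Any other $u'\prec u$ has level less than $j$, so $u'S$ does not reach the level $j+b$. For $j<0$ the argument is symmetric, because all the preceding levels are greater than $j$.
\end{proof}

\begin{definition}
A set of cells is \emph{collapsible} if it can be well-ordered so that each of its cells $c$ has an edge $e(c)$ which is traversed exactly once by $p_c$ and is not traversed by the boundary of any earlier cell.
\end{definition}

\begin{proposition}
\label{collapsible}
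For a triangular sequence, the set of all cells is collapsible, and the edges $e(c)$ can be chosen with labels in $\{z_1,\ldots,z_m\}$.
\end{proposition}
\begin{proof}
Let $S_i$ be the set of $s\in Q$ such that the boundary of $(1,i)$ traverses the edge $(s,z_i)$. By Proposition~\ref{group_facts}, the boundary of $(q,i)$ traverses each edge $(g,z_i)$ with $g\in qS_i$ exactly once. Order the cells first by $i$, and then by the ordering of Lemma~\ref{order} for $S_i$. Each cell $(q,i)$ has a $z_i$-edge that lies on no earlier cell with the same $i$. Cells with a smaller index have no $z_i$-edges.
\end{proof}

\subsection{A free basis of $N$}

\begin{lemma}
\label{nielsen}
Let $\mathcal C$ be a collapsible set of cells, and let $\Delta$ be a connected subgraph of $\Gamma$ containing the vertex $1$ and all $p_c$, $c\in\mathcal C$. Remove from $\Delta$ the edges $e(c)$, keeping all vertices. The remaining graph $\Delta_0$ is connected. If $t_q$ is the label of a path in $\Delta_0$ from $1$ to $q$, then $\pi_1(\Delta,1)$ is the free product of $\pi_1(\Delta_0,1)$ and a free group with basis
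\begin{equation*}
\{t_qr_it_q^{-1}\mid(q,i)\in\mathcal C\}.
\end{equation*}
\end{lemma}
\begin{proof}
Form a graph $\Delta'$ by attaching to $\Delta_0$ a loop $\ell_c$ at $q$ for every $c=(q,i)\in\mathcal C$. Map $\Delta'$ to $\Delta$ by the identity on $\Delta_0$ and by $\ell_c\mapsto p_c$. We have $p_c=p'e(c)^{\pm1}p''$, where $p'$ and $p''$ use only edges of $\Delta_0$ and edges $e(c')$ with $c'\prec c$. Thus, once the earlier edges are present, replacing $e(c)$ by $p_c$ is a change of free generators of the fundamental groupoid. By transfinite induction, $\Delta'\to\Delta$ induces an isomorphism of fundamental groupoids. Both assertions are clear for $\Delta'$.
\end{proof}

\begin{corollary}
\label{free_basis}
For a triangular sequence, there is a set $T\ni1$ of representatives of the cosets of $N$ in $\Fr$ such that
\begin{enumerate}[label=(\arabic*)]
\item the words $tr_it^{-1}$, $t\in T$, $1\leqslant i\leqslant m$, form a free basis of $N$;
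\item $Tg=T$ for every word $g$ in the letters of $X_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma~\ref{nielsen} to $\Delta=\Gamma$ and to the ordering of Proposition~\ref{collapsible}, and let $T=\{t_q\}$. Since $\Fr=NT$, the words $tr_it^{-1}$ generate $N$ as a normal subgroup of $N$ itself. Hence the other free factor $\pi_1(\Delta_0,1)$ is trivial, and $\Delta_0$ is a maximal tree. It contains all the edges with labels in $X_0$, so $t_{qx}=t_qx$ for $x\in X_0$.
\end{proof}

\subsection{The ideal $\Ideal$ as a graded subspace of $k\Fr$}

\begin{lemma}
\label{graded}
Let $N$ be any normal subgroup of $\Fr$ and $T$ a set of coset representatives. Let an ideal $\Ideal$ of $k\Fr$ be generated by a set $J\subseteq kN$, and let $\Ideal_N$ be the ideal of $kN$ generated by all $gJg^{-1}$, $g\in\Fr$. Then
\begin{equation*}
\Ideal=\bigoplus_{t\in T}\Ideal_Nt,\qquad k\Fr/\Ideal=\bigoplus_{t\in T}Bt=B*(\Fr/N),\qquad\text{where }B=kN/\Ideal_N.
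\end{equation*}
\end{lemma}
\begin{proof}
The ideal $\Ideal_N$ is invariant under conjugation by $\Fr$. Therefore $\Ideal_Nk\Fr$ is a two-sided ideal, and it equals $\Ideal$. It remains to use $k\Fr=\bigoplus_{t\in T}(kN)t$.
\end{proof}

\section{Description of a basis and of the units in $k\Fr/\Ideal$}
\label{basis_section}
In this section and the next one we fix the following data:
\begin{itemize}
\item a triangular sequence $r_1,\ldots,r_m$ and the set $T$ from Corollary~\ref{free_basis};
\item a subgroup $M$ of the free group on $X_0$, and a set $T_0$ such that $T$ is the disjoint union of the cosets $tM$, $t\in T_0$;
\item the group $H$ freely generated by the words $gr_ig^{-1}$, $g\in M$, $1\leqslant i\leqslant m$;
\item a proper ideal $J$ of $kH$ which is invariant under conjugation by $M$.
\end{itemize}
We put $A=kH/J$, denote by $\Ideal$ the ideal of $k\Fr$ generated by $J$, and put $R=k\Fr/\Ideal$. The basic case is $M=1$. Then $T_0=T$, the group $H$ is generated by $r_1,\ldots,r_m$, and $J$ is an arbitrary proper ideal of $kH$.

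\begin{theorem}
\label{basis_theorem}
We have $R=B*Q$, where $B=\coprod_{t\in T_0}A_t$ and $A_t\cong A$ is the image of $t(kH)t^{-1}$. If a set of monomials $\{1\}\sqcup E\subseteq H$ represents a basis of $A$, then the monomials
\begin{equation}
\label{basis}
(t_1a_1t_1^{-1})(t_2a_2t_2^{-1})\cdots(t_na_nt_n^{-1})\,t,
\end{equation}
where $n\geqslant0$, $a_j\in E$, $t_j\in T_0$, $t_j\neq t_{j+1}$ and $t\in T$, represent a basis of $R$.
\end{theorem}
\begin{proof}
By Corollary~\ref{free_basis}, the group $N$ is the free product of the groups $tHt^{-1}$, $t\in T_0$. Hence $kN=\coprod_{t\in T_0}t(kH)t^{-1}$. Every $g\in\Fr$ can be written as $htg'$ with $h\in N$, $t\in T_0$, $g'\in M$, and then
\begin{equation*}
gJg^{-1}=h(tJt^{-1})h^{-1}.
\end{equation*}
So $\Ideal_N$ is generated by the ideals $tJt^{-1}$ of the separate free factors, and $kN/\Ideal_N=\coprod_{t\in T_0}A_t$. Now apply Lemma~\ref{graded} and \eqref{free_product_basis}.
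\end{proof}

\begin{proposition}
\label{units}
If $A$ is a domain, then $R$ is a domain, and its group of units is generated by the units of $A$ and the image of $\Fr$.
\end{proposition}
\begin{proof}
The free product $B$ is a domain, and its units are products of units of the conjugates $A_t$ of $A$. The group $Q$ is locally indicable, and hence right orderable \cite{BH}. Consequently, if $S,S'\subseteq Q$ are non-empty finite sets which are not both singletons, then at least two elements of $SS'$ have a unique expression $ss'$ with $s\in S$, $s'\in S'$. Apply this to the supports of two non-zero elements of $B*Q$. Their product is non-zero, and it is homogeneous only if both factors are homogeneous. Thus every unit has the form $bt$, where $b$ is a unit of $B$ and $t\in T$.
\end{proof}

\section{Embedding of $k\Fr/\Ideal$ in a skew field}
\label{embedding_section}

\subsection{Passing to a skew field of coefficients}
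We need the following theorems of Cohn (see \cite[Chapters 4 and 5]{Cohn95} and \cite{Cohn06}).
\begin{enumerate}[label=(C\arabic*)]
\item Skew fields, principal ideal domains and group algebras of free groups are semifirs. Free products over $k$ and direct limits of semifirs are semifirs.
\item A semifir embeds in its universal skew field of fractions, to which all its automorphisms extend uniquely.
\item Two skew fields with a common skew subfield can be embedded over this subfield in one skew field.
\item Two embeddings of a skew field in a skew field $L$ become conjugate in some skew field containing $L$.
\end{enumerate}

Suppose that the ring $B$ of Lemma~\ref{graded} lies in a skew field $K$, and that the conjugation action of $\Fr$ on $B$ extends to $K$ so that each $h\in N$ acts as conjugation by its image in $B$. Then the multiplication rule of $\bigoplus_{t\in T}Bt$ defines a crossed product $K*Q=\bigoplus_{t\in T}Kt$ containing $B*Q$. We call such a skew field $K$ \emph{admissible}.

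\begin{lemma}
\label{coefficients}
Let $A$ lie in a skew field $L$ which it generates, and let the action of $M$ extend to $L$. Then $B=\coprod_{t\in T_0}A_t$ lies in an admissible skew field $K_0$.
\end{lemma}
\begin{proof}
Put $B'=\coprod_{t\in T_0}L_t$, where $L_t\supseteq A_t$ is a copy of $L$. By \eqref{free_product_basis}, $B\subseteq B'$. For $g\in\Fr$ and $t\in T_0$ write $gt=ht'g'$, where $h\in N$, $t'\in T_0$, $g'\in M$. Conjugation by $g$ takes $A_t$ to $hA_{t'}h^{-1}$ by means of the automorphism $g'$ of $A$. It therefore extends to a map $L_t\to hL_{t'}h^{-1}$, and these maps define an endomorphism of $B'$.

A ring homomorphism from $L$ is determined by its restriction to $A$, so an endomorphism of $B'$ is determined by its restriction to $B$. Hence we have obtained an action of $\Fr$ on $B'$ in which $N$ acts by the required inner automorphisms. By (C1) and (C2), we can take for $K_0$ the universal skew field of fractions of $B'$.
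\end{proof}

We enlarge $K_0$ once more. For every subgroup $V\leqslant Q$ and every coset $qV$ take a central indeterminate $y_{qV}$, and let $K$ be the skew field of rational functions in all these indeterminates over $K_0$. Let $\Fr$ permute them by left multiplication of cosets. Since $N$ fixes the indeterminates, $K$ is admissible. For the rest of the section we work in $K*Q\supseteq R$.

\subsection{Good subgroups}

\begin{definition}
A subgroup $U\leqslant Q$ is \emph{good} if the subring $K*U$ of $K*Q$ has a homomorphism to a skew field.
\end{definition}

The trivial subgroup is good, and subgroups and conjugates of good subgroups are good.

An embedding $\psi$ of $K*U$ in a skew field is \emph{Hughes-free} if the following holds whenever $V\leqslant U$ is finitely generated and $V_0$ is the kernel of an epimorphism $V\to\Z$: the images of homogeneous units with degrees in different cosets of $V_0$ in $V$ are left linearly independent over the skew field generated by $\psi(K*V_0)$. The theorem of Hughes (\cite{Hughes}; see also \cite{DHS}) says that, for a locally indicable group $U$, the skew fields generated by two Hughes-free embeddings of $K*U$ are isomorphic over $K*U$.

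\begin{lemma}
\label{rigidity}
For every $U\leqslant Q$, every homomorphism $\psi$ from $K*U$ to a skew field is a Hughes-free embedding.
\end{lemma}
\begin{proof}
The argument is that of Dedekind's lemma. Since $\psi$ is injective on $K$, we identify $K$ with its image. Let $V_0$ be normal in $V\leqslant U$, and let $D_0$ be the skew field generated by $\psi(K*V_0)$. For $g\in V$, the element $y_{gV_0}$ commutes with $K*V_0$, and hence with $D_0$. Suppose that
\begin{equation*}
\sum_{j=1}^nd_j\bar g_j=0,\qquad 0\neq d_j\in D_0,
\end{equation*}
where $\bar g_j$ is the image of a homogeneous unit of degree $g_j\in V$, the cosets $g_jV_0$ are different, and $n\geqslant1$ is minimal. Clearly $n\geqslant2$. Multiply the relation by $y_{V_0}$ on the right, and subtract the same relation multiplied by $y_{g_1V_0}$ on the left. We get
\begin{equation*}
\sum_{j=2}^nd_j(y_{g_jV_0}-y_{g_1V_0})\bar g_j=0,
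\end{equation*}
a shorter relation with non-zero coefficients. This contradiction proves the independence. The case $V_0=1$, $V=U$ shows that $\psi$ is injective.
\end{proof}

Thus a good subgroup $U$ determines a skew field $D(U)$ generated by $K*U$, and \emph{every homomorphism from $K*U$ to a skew field extends uniquely to $D(U)$}. In particular, $D(V)\subseteq D(U)$ for $V\leqslant U$.

\begin{lemma}
\label{tree}
Let $U\leqslant Q$.
\begin{enumerate}[label=(\arabic*)]
\item If $U$ is the union of an increasing sequence of good subgroups, then $U$ is good.
\item If $U$ acts on a tree without inversions and with good vertex stabilizers, then $U$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take the union of the corresponding skew fields.

For (2), let $\widehat U$ be the group of homogeneous units of $K*U$. It acts on the tree through $U$, so it is the fundamental group of a graph of groups with vertex groups $\widehat U_p$ and edge groups $\widehat U_e$. Lift a maximal subtree of the quotient graph. By (C3), adding one vertex at a time, we embed all the $D(U_p)$ for its vertices in one skew field $L$, compatibly with the $D(U_e)$ for its edges.

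Each remaining edge $e$ has a stable letter, whose defining relation compares two homomorphisms $K*U_e\to L$. Both extend to $D(U_e)$. By (C4), after enlarging $L$ we can send the stable letter to an element that conjugates one extension to the other. In both constructions we take unions at limit steps. The result is a homomorphism from $\widehat U$ to the multiplicative group of a skew field which agrees on $K^\times$ with an embedding of $K$. Extending it additively, we get a ring homomorphism from $K*U$.
\end{proof}

\begin{lemma}[Main Lemma]
\label{hierarchy}
Let $U\leqslant Q$ act on a simply connected $2$-complex $Y$, preserving an orientation of the edges, with good vertex stabilizers. Suppose that $U$ acts freely and transitively on the edges and on the $2$-cells, and that the boundary of a $2$-cell traverses $n\geqslant1$ different edges, each exactly once. Then $U$ is good.
\end{lemma}
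\begin{proof}
We use induction on $n$. Take a $2$-cell $c$ and an edge $e$ on its boundary. The edges of $c$ are $se$, $s\in S$, where $1\in S$ and $|S|=n$.

First we reduce to the case $U=\langle S\rangle$. Put $U_0=\langle S\rangle$, and let $Y'$ be the union of the closed cells $uc$, $u\in U_0$. It is connected, because $uc$ and $usc$ share the edge $use$. The translates $uY'$, indexed by $U/U_0$, have no edges or $2$-cells in common. Consider the bipartite graph which joins a vertex $p$ of $Y$ to a coset $uU_0$ when $p\in uY'$. By van Kampen's theorem, $\pi_1(Y)$ is the free product of the fundamental groups of this graph and of the translates. Hence the graph is a tree, and $Y'$ is simply connected. By Lemma~\ref{tree}, it is enough to show that $U_0$ is good. If $n=1$, then $U_0=1$, and we are done. So we assume that $n\geqslant2$, $U=U_0$ and $Y=Y'$.

Take an epimorphism $\varphi:U\to\Z$ with kernel $U'$, and define $a<b$ and $S^\pm$ as in Lemma~\ref{order}. The edge $ue$ and the cell $uc$ are given the level $\varphi(u)$. Let $Y_0$ consist of all vertices and of the edges of levels $a,\ldots,b-1$. Let $j_1,j_2,\ldots$ be the sequence \eqref{levels}. We obtain $Y_l$ from $Y_{l-1}$ by adding the cells of level $j_l$, together with the edges of level $j_l+b$ if $j_l\geqslant0$, and of level $j_l+a$ if $j_l<0$. The $Y_l$ are $U'$-invariant subcomplexes whose union is $Y$. At each step, every new edge lies on a new cell, and a new cell has $|S^+|$ or $|S^-|$ new edges, according to the sign of $j_l$.

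Order the new cells by applying Lemma~\ref{order} to $S^+$ or $S^-$. Each of them has a new edge which lies on no earlier cell. To attach the cell, first add its other missing edges, and then add the cell together with this edge. Adding an edge is injective on fundamental groups, and the last operation is a homotopy equivalence. Therefore $Y_l\subseteq Y$ is injective on fundamental groups at every base point. So all components of all $Y_l$ are simply connected.

We claim that the stabilizer $V$ in $U'$ of a component $C$ of $Y_l$ is good. For $l=0$ the component is a tree, and Lemma~\ref{tree} applies. Let $l\geqslant1$, and assume the claim for $l-1$. If $C$ has no new cells, it is a component of $Y_{l-1}$. Otherwise, contract each component of $Y_{l-1}$ lying in $C$ to a point. The group $V$ acts on the resulting simply connected complex with good vertex stabilizers. It acts freely and transitively on its edges and on its $2$-cells. Indeed, $U'$ acts in this way on the edges and on the cells of one level, and an element of $U'$ which takes an edge or a cell of $C$ into $C$ belongs to $V$. The boundary of a cell now has $|S^\pm|<n$ edges. By the induction on $n$, the group $V$ is good.

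Finally, $U'$ is the increasing union of the stabilizers of the components of $Y_l$ that contain a fixed vertex. So $U'$ is good. The group $U$ acts on a line with vertex stabilizers $U'$, and hence it is good.
\end{proof}

\begin{theorem}
\label{embedding_theorem}
In the setting of Section~\ref{basis_section}, suppose that $A$ lies in a skew field which it generates and to which the action of $M$ extends. Then $R=k\Fr/\Ideal$ embeds in a skew field. In particular, this holds if $A$ is a commutative domain, or if $M=1$ and $A$ embeds in a skew field.
\end{theorem}
\begin{proof}
We have $R\subseteq K*Q$. The free group $Q_0$ acts freely on a tree, so it is good. Suppose that $Q_{i-1}$ is good. In the Cayley complex of $\langle X_i\mid r_1,\ldots,r_i\rangle$, contract to a point each component of the subcomplex obtained by omitting the $z_i$-edges and the $r_i$-cells. The vertex stabilizers of the new complex are the conjugates of $Q_{i-1}$ in $Q_i$. By Proposition~\ref{group_facts}, Lemma~\ref{hierarchy} applies, and $Q_i$ is good. Hence $Q$ is good, and $K*Q$ embeds in a skew field by Lemma~\ref{rigidity}.
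\end{proof}

\section{Inverting a binomial}

\subsection{Triangular pairs}

\begin{theorem}
\label{main}
Let $k$ be any field, let $v,w\in\Fr$ be a triangular pair, and put $R=k\Fr/\langle v(1+w)-1\rangle$.
\begin{enumerate}[label=(\arabic*)]
\item The ring $R$ is the crossed product \eqref{structure}. It has the basis \eqref{basis} with $T_0=T$ and
\begin{equation*}
E=\{w^j\mid j\neq0\}\cup\{v^j\mid j\geqslant1\}.
\end{equation*}
\item The ring $R$ embeds in a skew field.
\item Every unit of $R$ is a scalar multiple of a monomial, and the natural map $k^\times\times\langle X\mid[v,w]\rangle\to R^\times$ is an isomorphism.
\end{enumerate}
In particular, this holds for the ring $\Z_2\Fr/\langle1+v+vw\rangle$ of \cite{AKPR1}.
\end{theorem}
\begin{proof}
Take $M=1$, and let $J$ be generated by $v(1+w)-1$. Since $H$ is free on $v,w$, we have $A=k[w^{\pm1},(1+w)^{-1}]$ with $v=(1+w)^{-1}$. Partial fractions show that $\{1\}\sqcup E$ is a basis of $A$. So (1) and (2) follow from Theorems~\ref{basis_theorem} and~\ref{embedding_theorem}.

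We have $A^\times=k^\times\times\langle v\rangle\times\langle w\rangle$. By Proposition~\ref{units}, the map in (3) is surjective. Suppose that $g\in\Fr$ becomes a scalar in $R$. Its degree in $Q$ is trivial, so $g\in N$. The quotient of $N$ by the normal closure of $[v,w]$ in $\Fr$ is the free product of the abelianizations of the groups $tHt^{-1}$. A non-trivial element of this free product maps to a product of $n\geqslant1$ non-scalar elements of the algebras $A_t$, with neighbouring elements in different factors. The expansion of such a product in the basis \eqref{free_product_basis} has a term of length $n$, so it is not a scalar. Hence $g$ lies in the normal closure of $[v,w]$, which proves (3). The last assertion follows from Example~\ref{source_example}.
\end{proof}

\subsection{An arbitrary binomial}
Here we use a non-trivial subgroup $M$.

\begin{theorem}
\label{every_binomial}
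Let $k$ be any field, $\Fr$ any non-abelian free group, $1\neq w\in\Fr$, and $W$ a finite-dimensional subspace of $k\Fr$. There is a word $v$ such that the ideal $\Ideal=\langle v(1+w)-1\rangle$ has the following properties:
\begin{enumerate}[label=(\arabic*)]
\item $k\Fr/\Ideal$ has the structure and the basis described in Theorem~\ref{basis_theorem}, where $A$ is a commutative domain and $Q$ is a one-relator group;
\item $k\Fr/\Ideal$ embeds in a skew field;
\item $W\cap\Ideal=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
After a conjugation, $w=u^n$, where $n\geqslant1$ and $u$ is cyclically reduced and is not a proper power. Let $z_1$ be a letter involved in $u$, and let $x$ be any other letter. The one-term sequence $r_1=u$ is triangular. Fix the set $T$ for it. For $l\geqslant1$ put
\begin{equation*}
M=\langle x^l\rangle,\qquad v=x^lu^{-1}x^{-l}.
\end{equation*}
The group $H$ is free on the words $h_i=x^{li}ux^{-li}$, $i\in\Z$, and $v(1+w)-1=h_1^{-1}(1+h_0^n-h_1)$. Hence $\Ideal$ is generated by the $M$-invariant ideal
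\begin{equation*}
J=\langle 1+h_i^n-h_{i+1}\mid i\in\Z\rangle\subseteq kH.
\end{equation*}
The generators and relations with indices $i\geqslant-j$ define a localization of the polynomial ring $k[h_{-j}]$, namely the one at the non-zero polynomials $h_{-j},h_{-j+1},\ldots$ The algebra $A=kH/J$ is the direct limit of these rings under the injective maps $h_{-j}\mapsto1+h_{-j-1}^n$. So $A$ is a commutative domain containing $k[u^{\pm1}]$. Theorems~\ref{basis_theorem} and~\ref{embedding_theorem} give (1) and (2).

By Corollary~\ref{free_basis}, there is a finite set $T'\subseteq T$ such that $W\subseteq\bigoplus_{t\in T}(kN')t$, where $N'$ is generated by the words $t'ut'^{-1}$, $t'\in T'$. Neither $T$ nor $T'$ depends on $l$. For large $l$, the elements of $T'$ lie in different cosets $tM$, so we can choose $T_0\supseteq T'$. Then $kN'=\coprod_{t\in T'}k[u^{\pm1}]$ embeds in $\coprod_{t\in T_0}A_t$, and (3) follows.
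\end{proof}

\begin{remark}
If $w$ is not a proper power, then $h_i=w+i$ in $A$. We can take for $E$ the words $h_0^j$ and $h_i^{-j}$ with $j\geqslant1$, where $i\in\Z$ in characteristic $0$ and $0\leqslant i<p$ in characteristic $p$.
\end{remark}

\subsection{Small cancellation pairs}
Two words which involve the same letters do not form a triangular pair. The next theorem embeds $R$ in a skew field for most such pairs as well. In a free group of finite rank at least $2$, its assumptions hold for a proportion of the pairs of cyclically reduced words of length $n$ that tends to $1$ as $n\to\infty$.

\begin{theorem}
\label{generic}
Let $v,w$ be non-empty cyclically reduced words which are not proper powers, and suppose that $v$ is not a cyclic shift of $w^{\pm1}$. If the presentation $Q=\langle X\mid v,w\rangle$ satisfies $C'(1/6)$, then $R=k\Fr/\langle v(1+w)-1\rangle$ is a crossed product of a semifir with $Q$, and it embeds in a skew field.
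\end{theorem}
\begin{proof}
The presentation is diagrammatically reducible \cite{Gersten}. By the theorem of Corson and Trace \cite{CT}, this means that every finite subcomplex of its Cayley complex collapses to a graph. Reversing the order of the collapses, we see that every finite set of cells is collapsible.

Put $f=v(1+w)-1$. By Lemma~\ref{graded}, $R=B*Q$, where $B=kN/\Ideal_N$. Take a finite set $P\subseteq Q$ and a finite connected subgraph $\Delta\ni1$ of $\Gamma$ containing the boundaries of both cells at each $q\in P$. Let $B(\Delta,P)$ be the quotient of $k\pi_1(\Delta,1)$ by the elements $gfg^{-1}$, where $g$ labels a path in $\Delta$ from $1$ to a vertex of $P$. One path for each vertex suffices, since different paths give conjugate elements. By Lemma~\ref{nielsen}, $B(\Delta,P)$ is the free product of the group algebra of a free group and $|P|$ copies of $k[w^{\pm1},(1+w)^{-1}]$. The ring $B$ is the direct limit of these rings, so it is a semifir by (C1). By (C2), its universal skew field of fractions $K_0$ is admissible, and $R\subseteq K_0*Q$.

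Letters not involved in $v$ or $w$ contribute only a free factor, which Lemma~\ref{graded} and the argument above carry along. If $X$ is finite, the group $Q$ is torsion-free and hyperbolic, and it is virtually compact special by \cite{Wise} and \cite{Agol}. Every crossed product of a skew field with a torsion-free virtually compact special group embeds in a skew field, by the work of Fisher and S\'anchez-Peralta \cite{FS}. If $X$ is infinite, then $R$ is the free product of the corresponding ring for a finite set of letters and the group algebra of a free group, and (C1) and (C2) finish the proof.
\end{proof}

\begin{remark}
\label{limits}
Some assumption on the pair is needed in Theorem~\ref{main}. If $k=\Z_2$, $w$ is a letter and $v=w^4$, then
\begin{equation*}
1+v+vw=(1+w+w^2)(1+w+w^3),
\end{equation*}
and $R$ has zero divisors. Part (3) can fail even when $v$ and $w$ do not commute. For $v=x^2$ and $w=x^{-2}y^2$ the relation is $x^2+y^2=1$, so $x$ commutes with $y^2$ in $R$. These elements do not commute in $\langle x,y\mid[v,w]\rangle$, as one sees in its quotient $\langle x,y\mid x^2\rangle$. We have neither a proof nor a counterexample for part (2) in the case of an arbitrary non-commuting pair.
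\end{remark}

\end{document}
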